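# Entropy Solutions of Degenerate Quasi-linear Reflected Backward Stochastic Partial Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an entropy theory for reflected backward stochastic partial differential equations on the torus. All coefficients may be random and may depend on the unknown, and super-parabolicity is not assumed. Backward stochastic conservation laws and porous medium equations are particular cases. For bounded data and every continuous obstacle, we construct a minimal adapted solution and prove a conditional $L^1$ comparison estimate. Uniqueness and stability follow under an additional Lipschitz condition, which is not needed in the absence of reflection. For first order equations we also consider a driver $\theta(t,x)\cdot v$, where $v$ is the martingale integrand. The problem remains well posed when $\theta$ is Hölder continuous in $x$ with exponent above $1/2$, and uniqueness can fail for every exponent below $1/2$.

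**AMS Subject Classification:** 60H15; 35K65; 35L65; 35R35

**Keywords:** reflected backward stochastic partial differential equation, degenerate parabolic equation, conservation law, kinetic formulation, obstacle problem.

## 1 Introduction

Fix $T>0$ and an $m$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\mathscr F,\mathbb P)$. Its augmented filtration is $\{\mathscr F_t\}$, and we take $\mathscr F=\mathscr F_T$. Put $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $Q=[0,T]\times\mathbb T^d$. We study the reflected backward stochastic partial differential equation (RBSPDE)

$$
\left\{\begin{aligned}
-du&=\Big[\nabla\cdot\big(a(t,x,u)\nabla u+\sigma(t,x,u)v+g(t,x,u)\big)+f(t,x,u)\Big]dt+\mu(dt,x)-v\cdot dW_t,\\
u(T)&=G,\qquad u\ge\xi,\qquad \int_Q(u-\xi)\,d\mu=0 .
\end{aligned}\right.\tag{1.1}
$$

The coefficients are predictable. The matrix $2a-\sigma\sigma^\top$ is nonnegative and may vanish identically.

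Backward stochastic partial differential equations (BSPDEs) are infinite-dimensional versions of the equations of Pardoux and Peng [23]. Their reflected form describes optimal stopping and Dynkin games with random coefficients [28]. Qiu and Wei [26] solved RBSPDEs on general domains with quasi-continuous obstacles. They assume that $a$ and $\sigma$ do not depend on $u$ and that $2a-\sigma\sigma^\top$ is uniformly positive, a condition called super-parabolicity. Degenerate BSPDEs were treated in [22, 13, 11, 12], for equations whose principal part and transport velocity do not depend on $u$. A recent extension of the linear theory is [27].

A transport velocity depending on $u$ appears as soon as a forward and a backward equation are coupled. For example, let $d=m=1$, let $\sigma$ depend only on $(\omega,t)$, let $2a=\sigma^2$, and let $g$ be independent of $x$. Then $u$ is formally the decoupling field of

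$$dX=\partial_ug(t,Y)\,dt+\sigma\,dW,\qquad -dY=f(t,X,Y)\,dt+dK-Z\,dW,$$

with $Y_T=G(X_T)$ and $Y\ge \xi(t,X)$. The non-Markovian theory of such systems [20, 21] works with Lipschitz decoupling fields. Without super-parabolicity, however, $u$ develops shocks. Carmona and Delarue [2] studied the relation with conservation laws for Markovian systems with monotone data. To our knowledge, no entropy theory has been available for BSPDEs, with or without reflection.

In this paper we establish such a theory. Theorem 4.4 gives a minimal adapted entropy solution of (1.1) for every bounded continuous obstacle. The obstacle need not be a semimartingale, and the coefficients need no regularity in $(\omega,t)$. Two minimal solutions with the same coefficients and obstacle satisfy

$$\|(u_1-u_2)^+(t)\|_{L^1}\le e^{L(T-t)}\,\mathbb E\big[\|(G_1-G_2)^+\|_{L^1}\,\big|\,\mathscr F_t\big],$$

where $L$ is a Lipschitz constant of $f$. Under assumption $(\mathcal A4)$ below, the solution is unique and is the vanishing viscosity limit. Theorem 5.1 shows that, in contrast with the super-parabolic case, one cannot allow an arbitrary Lipschitz dependence of $f$ on $v$.

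We borrow several ideas from the forward theory.

- Doubling of variables is due to Kruzhkov [14] and the kinetic formulation to Lions, Perthame and Tadmor [17]. Its degenerate parabolic form is due to Chen and Perthame [4]; see also [3].
- Proving existence by showing that a Young measure is a Dirac mass goes back to DiPerna [7]. We follow the kinetic version in [25, 6]. Forward degenerate parabolic SPDEs are treated in [5].
- Entropy formulations of forward obstacle problems appear in [16, 18, 9, 19]. As in [9, 19], the reflection measure is part of our entropy formulation.

Two difficulties are particular to the backward equation. First, compactness in law is not suitable, since the solution must be adapted to the given Brownian filtration. We freeze the leading coefficients at a conditional expectation of the near future, as in anticipated equations [24], and take only weak limits on the original space.

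Second, doubling the variables produces a commutator of order one that contains the unknown martingale integrand. For a deterministic equation, the analogous term can be integrated by parts. Here that would require Malliavin derivatives of $\sigma$. Instead, we identify the commutator with the martingale integrand of an auxiliary semimartingale that tends to zero.

We work on the torus with bounded data and with leading coefficients regular in $x$. Our results therefore do not contain those of [26].

Section 2 lists the assumptions. Section 3 introduces the kinetic formulation, proves its stability under weak limits, and establishes an Itô formula. Section 4 contains the comparison principle and the main theorem. Drivers depending on $v$ are studied in Section 5.

## 2 Preliminaries

The letters $k,l\in\mathbb R$ denote values of the unknown. On functions of $(x,k)$, the operators $\nabla$, $\operatorname{div}$ and $D_x$ act on $x$ only. Test functions belong to $C_c^\infty(\mathbb T^d\times\mathbb R)$. Brackets $\langle\cdot,\cdot\rangle$ denote integration in $(x,k)$, or in $(x,k,y,l)$ for tensor products. A family of probability measures $\nu_x(dk)$ is identified with the measure $\nu_x(dk)\,dx$.

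The total mass of a measure $q$ is written $|q|$. The space of predictable processes that are square integrable on $\Omega\times[0,T]$ is $\mathbb L^2$.

All coefficients are jointly measurable and predictable. We write

$$b=\partial_kg,\qquad c=f+\operatorname{div}g .$$

$(\mathcal A1)$ *The function $g$ is $C^1$ in $(x,k)$, and for some constant $L$,*

$$|f(t,x,k)-f(t,x,l)|\le L|k-l|,\qquad |g(t,x,0)|\le L,\qquad |f|+|\operatorname{div}g|\le L(1+|k|).$$

$(\mathcal A2)$ *We have $2a=\Sigma\Sigma^\top$, where $\Sigma=(\Sigma^1,\dots,\Sigma^n)$ is a $d\times n$ matrix whose first $m$ columns form $\sigma$. The functions $\Sigma,D_x\Sigma,D_x^2\Sigma,b,D_xb$ are continuous in $(x,k)$ and bounded on each set $\{|k|\le N\}$. On each such set, $\Sigma$, $D_x\Sigma$ and $b$ have a modulus of continuity in $k$ that is independent of $(\omega,t,x)$.*

$(\mathcal A3)$ *The terminal value $G$ is bounded and measurable. The obstacle $\xi$ is bounded, adapted and continuous on $Q$, and $\xi(T)\le G$.*

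These three assumptions are in force throughout. We call the coefficients *regular* if $\Sigma$ is $C^1$ in $(x,k)$ and the moduli in $(\mathcal A2)$ are linear. For uniqueness we also use the following assumption.

$(\mathcal A4)$ *Either $\xi$ does not depend on $x$, or the coefficients are regular and $\sup_t\operatorname{Lip}\xi(t,\cdot)<\infty$ almost surely.*

**Remark 2.1.** The choice $\Sigma=0$ gives backward stochastic conservation laws. The choice $\Sigma=(0,\sqrt{2p}\,|k|^{(p-1)/2}I)$ gives the porous medium operator $\Delta(|u|^{p-1}u)$ for any $p>1$. The choice $\Sigma=\sigma$ gives the totally degenerate case $2a=\sigma\sigma^\top$.

## 3 Auxiliary results

### 3.1 On the kinetic formulation for BSPDEs

We use two known facts. Let $\bar\Sigma(t,x)$ be a bounded predictable $d\times n$ matrix. Define $\bar a,\bar\sigma$ from it as in $(\mathcal A2)$, and suppose that $2\bar a-\bar\sigma\bar\sigma^\top$ is uniformly positive. Let $\bar g(t,x,u)$ and $\bar f(t,x,u,v)$ be predictable, uniformly Lipschitz in $(u,v)$, and bounded at $(u,v)=0$.

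First, for every square integrable terminal value, the equation

$$-du=\big[\nabla\cdot(\bar a\nabla u+\bar\sigma v+\bar g(u))+\bar f(u,v)\big]dt-v\cdot dW\tag{3.1}$$

has a unique adapted solution with $u\in L^2(\Omega;C([0,T];L^2))$ and $\nabla u,v\in L^2(\Omega\times Q)$. This is the variational theory of BSPDEs in the triple $H^1\subset L^2\subset H^{-1}$; see [10] and [26, Section 3.1].

Second, Itô's formula applies to $\int\Phi(x,u)\,dx$ when $\Phi(x,k)=\psi(x)\eta(k)$ with $\psi\in C^1$, $\eta\in C^2$ and $\eta''$ bounded [5, Proposition A.1]. Set $\varphi=\partial_k\Phi$ and

$$Z=(v,0)+\bar\Sigma^\top\nabla u\in\mathbb R^n.$$

Then $\bar a\nabla u+\bar\sigma v=\bar\Sigma Z-\bar a\nabla u$. When $\nabla\cdot\bar g(u)\in L^2$, the formula reads

$$
\begin{aligned}
-d\!\int\Phi(x,u)\,dx={}&\int\Big[\nabla\varphi\cdot(\bar a\nabla u-\bar\Sigma Z)-\tfrac12\partial_k\varphi\,|Z|^2+\varphi\,\big(\nabla\cdot\bar g(u)+\bar f\big)\Big]dx\,dt\\
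&-\int\varphi\,v\,dx\cdot dW,
\end{aligned}\tag{3.2}
$$

with $\varphi$ and its derivatives evaluated at $(x,u)$. By density, (3.2) holds for every test function $\varphi$.

If $F(x,k)$ is a vector field with compact support and $F,D_xF$ are continuous, then for $u\in H^1$,

$$\int F(x,u)\cdot\nabla u\,dx=-\langle 1_{\{u>k\}},\operatorname{div}F\rangle .\tag{3.3}$$

This removes $\nabla u$ from (3.2) when $\bar\Sigma=\Sigma(u)$, and motivates the following notation. Given a family of probability measures $\nu$ and a function $Z(t,x,k)\in\mathbb R^n$, put $\chi(t,x,k)=\nu_{t,x}((k,\infty))$ and

$$
\begin{aligned}
A_t(\varphi)&=-\langle\chi,\operatorname{div}(a\nabla\varphi+b\varphi)\rangle+\langle\nu,\,c\varphi-\Sigma Z\cdot\nabla\varphi\rangle,\\
V^r_t(\varphi)&=\langle\nu,Z^r\varphi\rangle+\langle\chi,\operatorname{div}(\Sigma^r\varphi)\rangle,\qquad 1\le r\le n.
\end{aligned}
$$

**Definition 3.1.** A quadruple $(\nu,Z,q,\pi)$ is a *generalized supersolution* if the following hold for some constant $N\ge\|G\|_\infty\vee\|\xi\|_\infty$.

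1. The family $\nu_{t,x}$ is predictable and carried by $[\xi(t,x),N]$. The field $Z$ is predictable, and $\mathbb E\int_0^T\langle\nu,|Z|^2\rangle dt<\infty$.
2. The measures $q$ and $\pi$ are adapted nonnegative random measures on $(0,T]\times\mathbb T^d\times[-N,N]$ with integrable masses.
3. Put $\hat q=q+\frac12|Z|^2\nu\,dt$. For every test function $\varphi$ and almost every $(\omega,t)$, we have $V^r_t(\varphi)=0$ for $r>m$, and

$$
\begin{aligned}
\langle\chi(t),\varphi\rangle={}&\langle1_{\{G>k\}},\varphi\rangle+\int_t^TA_s(\varphi)\,ds-\int_{(t,T]}\partial_k\varphi\,d\hat q+\int_{(t,T]}\varphi\,d\pi\\
&-\sum_{r\le m}\int_t^TV^r_s(\varphi)\,dW^r_s .
\end{aligned}\tag{3.4}
$$

It is a *generalized solution* if moreover $\pi=\mu(dt,dx)\,\delta_{\xi(t,x)}(dk)$ for some measure $\mu$.

An *approximate solution* is defined like a generalized solution, with two changes. The family $\nu$ is only required to be carried by $[-N,N]$. The processes $A(\varphi),V(\varphi)$ are replaced by $A(\varphi)+e(\varphi)$ and $V(\varphi)+\tilde e(\varphi)$, with *errors* $e(\varphi),\tilde e(\varphi)\in\mathbb L^2$.

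The right side of (3.4) is càdlàg, and $0\le\chi\le1$. Using a countable dense set of test functions, we obtain an adapted version of $\chi$ that is weak-$*$ càdlàg in $L^\infty$ and satisfies (3.4) for all $t$. We always use this version and denote its left limits by $\chi^-$.

Both $\chi(t)$ and $\chi^-(t)$ are nonincreasing in $k$, so they define probability families $\nu_t$ and $\nu_t^-$. For a generalized supersolution, continuity of $\xi$ gives, almost surely and for all $t$,

$$\chi(t)=\chi^-(t)=1\quad\text{a.e. on }\{k<\xi(t,x)\}.\tag{3.5}$$

### 3.2 Bounded semimartingales and weak limits

The second part of the next lemma is in the spirit of Barlow and Protter [1]. It requires convergence only at fixed times.

**Lemma 3.1.** *Consider processes $X=X_0+B+\int H\cdot dW$, where $|X|\le K$, $H\in\mathbb L^2$, and $B$ is adapted, càdlàg and of integrable variation, with $B_0=0$.*

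*(i) Suppose that $B=B'+B''$, where $B'$ increases from $0$ and $\mathbb E[\operatorname{Var}(B'')^2]\le K^2$. Then $\mathbb E[(B'_T)^2]\le C(K)$.*

*(ii) Let $X^\varepsilon$ be such processes with a common bound $K$ and $\sup_\varepsilon\mathbb E[\operatorname{Var}(B^\varepsilon)^2]<\infty$. If $X^\varepsilon_t\to0$ almost surely for each $t$, then*

$$\mathbb E\int_0^T\gamma_t\cdot H^\varepsilon_t\,dt\to0\quad\text{for every bounded predictable }\gamma .$$

*Proof.* (i) Taking expectations gives $\mathbb EB'_T\le3K$. Itô's formula for $X^2$ then gives

$$\mathbb E\int_0^T|H|^2dt\le K^2+2K\,\mathbb E\operatorname{Var}(B)\le9K^2.$$

Now use $B'_T\le2K+\operatorname{Var}(B'')+|\int_0^TH\cdot dW|$.

(ii) Let $M=\int\gamma\cdot dW$ and take a partition $(t_i)$ of mesh $h$. Integration by parts on each interval yields

$$\mathbb E\int_0^T\gamma\cdot H^\varepsilon dt=\sum_i\mathbb E\big[(M_{t_{i+1}}-M_{t_i})X^\varepsilon_{t_{i+1}}\big]-\sum_i\mathbb E\int_{(t_i,t_{i+1}]}(M_t-M_{t_i})\,dB^\varepsilon_t .$$

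The first sum tends to zero with $\varepsilon$. The second is bounded by $C\|\sup_{|t-s|\le h}|M_t-M_s|\|_{L^2(\Omega)}$, which tends to zero with $h$. ∎

**Lemma 3.2.** *(i) Every generalized supersolution satisfies $\mathbb E[(|\hat q|+|\pi|)^2]\le C$. The constant depends only on $N,T,L$ and the local bound for $D_xb$. The same holds for approximate solutions, with $C$ depending also on $\|e(\varphi_0)\|_{\mathbb L^2}$ for one test function $\varphi_0$ determined by $N$.*

*(ii) For a generalized solution, the following holds almost surely. At every $t\in(0,T]$ for which $\nu_t$ is a family of Dirac masses, $\chi^-(t)=\chi(t)$, and $q$ and $\mu$ do not charge $\{t\}$.*

*Proof.* (i) Choose $\varphi_0=\varphi_0(k)$ equal to $k-N-1$ near $[-N,N]$. On this interval $\partial_k\varphi_0=1$ and $\varphi_0\le-1$. Moreover $A(\varphi_0)$ is bounded. Apply Lemma 3.1(i) to $\langle\chi,\varphi_0\rangle$, with $dB'=d\hat q-\varphi_0\,d\pi$.

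(ii) Let $\nu_t=\delta_{u(x)}$, and let $q_t,\mu_t$ be the restrictions of $q,\mu$ to $\{t\}$. By (3.4),

$$\langle\chi^-(t)-\chi(t),\varphi\rangle=-\int\partial_k\varphi\,dq_t+\int\varphi(x,\xi(t,x))\,d\mu_t .$$

By density, this holds simultaneously for all continuous $\varphi$ with continuous $\partial_k\varphi$. Nonnegative functions of $x$ give $\int k\,d\nu_t^-\ge u\ge\xi$. The choice $\varphi=k-\xi(t,x)$ gives

$$\langle\nu^-_t,(k-\xi)^2\rangle+2|q_t|=\int(u-\xi)^2dx .$$

Jensen's inequality forces $\nu_t^-=\delta_u$ and $q_t=0$. Then $\mu_t=0$ as well. ∎

**Lemma 3.3.** *Let $(\nu_j,Z_j,q_j,\mu_j)$ be approximate solutions with data $(G_j,\xi_j)$ and a common $N$. Suppose that:*

- *$G_j\to G$ in $L^1$, and $\xi_j\to\xi$ uniformly on $\Omega\times Q$;*
- *for each test function, both errors tend to zero weakly in $\mathbb L^2$;*
- *$\mathbb E\int_0^T\langle\nu_j,(\xi-k)^+\rangle dt\to0$.*

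*Then, along a subsequence, $\chi_j$ converges weak-$*$ to the function $\chi$ of a generalized solution with data $(G,\xi)$.*

*Proof.* Call $F(\omega,t,x,k)$ an integrand if it is bounded, measurable and continuous in $k$. It need not be adapted. By compactness of Young measures, along a subsequence,

$$\mathbb E\int\langle\nu_j,F\rangle dt\to\mathbb E\int\langle\nu,F\rangle dt$$

for all integrands. In particular $\chi_j\to\chi$ weak-$*$, and $\nu$ is carried by $[\xi,N]$.

By Lemma 3.2(i),

$$\Big|\mathbb E\int\langle\nu_j,Z_j\cdot F\rangle dt\Big|\le C\Big(\mathbb E\int\langle\nu_j,|F|^2\rangle dt\Big)^{1/2}.$$

These functionals converge, along a further subsequence, on the separable space $L^2(\Omega\times Q;C([-N,N];\mathbb R^n))$. By the Riesz theorem, their limit is $\mathbb E\int\langle\nu,Z\cdot F\rangle dt$ for some square integrable $Z$. Weak limits preserve predictability, so $\nu$ and $Z$ may be chosen predictable. It follows that $A_j(\varphi)\to A(\varphi)$ and $V_j(\varphi)\to V(\varphi)$ weakly in $\mathbb L^2$.

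The same bound allows us to assume that $\hat q_j\to\hat q$ and $\mu_j\to\mu$ weak-$*$ in the duals of $L^2(\Omega;C(Q\times[-N,N]))$ and $L^2(\Omega;C(Q))$. The limits are adapted nonnegative random measures. For every integrand $F$,

$$\hat q_j\ge\big(Z_j\cdot F-\tfrac12|F|^2\big)\nu_j\,dt .$$

Pass to the limit, and then let $F\to Z$ in $L^2(\nu\,dt\,d\mathbb P)$. This shows that $q:=\hat q-\frac12|Z|^2\nu\,dt$ is nonnegative.

Finally, multiply the equation of index $j$ by a bounded random variable and a bounded function $\alpha(t)$, and integrate. The measure terms then contain the continuous factor $\int_0^s\alpha(t)dt$, so they converge. The stochastic integral is weakly continuous on $\mathbb L^2$. We obtain (3.4). ∎

### 3.3 Itô formula with doubled variables

Consider two generalized supersolutions with the same $\Sigma$ and $g$, and with data $(f_i,G_i,\xi_i)$, $i=1,2$. Unless arguments are displayed, the subscript $1$ also means evaluation at $(x,k)$, and the subscript $2$ means evaluation at $(y,l)$. Put $\bar\chi_2=1-\chi_2$ and $s^r=\operatorname{div}\Sigma^r$.

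A *kernel* is a smooth function $\phi(x,k,y,l)$ that vanishes for $|k-l|\ge1$. For a vector field $S(x,k)$, define

$$
\begin{aligned}
\mathcal T_S\phi&=\operatorname{div}_x(S_1\phi)+\operatorname{div}_y(S_2\phi),\qquad\quad \mathcal K_S\phi=S_1\cdot\nabla_x\phi+\operatorname{div}_y(S_2\phi),\\
\mathcal G\phi&=\operatorname{div}_x(a_1\nabla_x\phi)+\operatorname{div}_y(a_2\nabla_y\phi)+\sum_r\operatorname{div}_x\big(\Sigma^r_1\operatorname{div}_y(\Sigma_2^r\phi)\big)+\mathcal T_b\phi .
\end{aligned}
$$

Define the processes

$$
\begin{aligned}
P(\phi)&=\langle\chi_1\otimes\bar\chi_2,\phi\rangle,& R^r(\phi)&=\langle Z_1^r\nu_1\otimes\bar\chi_2-\chi_1\otimes Z^r_2\nu_2,\phi\rangle,\\
F(\phi)&=\langle c_1\nu_1\otimes\bar\chi_2-\chi_1\otimes c_2\nu_2,\phi\rangle,& J(\phi)&=\sum_r\langle\chi_1\otimes Z_2^r\nu_2,(s^r_2-s^r_1)\phi\rangle,
\end{aligned}
$$

and the nonnegative measure

$$\mathcal D(dt)=q_1(dt)\otimes\nu_2^-+\nu_1\otimes q_2(dt)+\tfrac12|Z_1-Z_2|^2\,\nu_1\otimes\nu_2\,dt .$$

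**Proposition 3.4.** *Put $H^r(\phi)=R^r(\phi)+P(\mathcal T_{\Sigma^r}\phi)$. For every kernel, $H^r(\phi)=0$ when $r>m$, and*

$$
\begin{aligned}
dP(\phi)={}&\Big[P(\mathcal G\phi)+\sum_{r\le n}R^r(\mathcal K_{\Sigma^r}\phi)+J(\phi)-F(\phi)\Big]dt+\langle\mathcal D(dt),\phi\rangle\\
&+\big\langle\hat q_1(dt)\otimes\bar\chi_2^--\chi_1\otimes\hat q_2(dt),(\partial_k+\partial_l)\phi\big\rangle\\
&+\big\langle\chi_1\otimes\pi_2(dt)-\pi_1(dt)\otimes\bar\chi_2^-,\phi\big\rangle+\sum_{r\le m}H^r(\phi)\,dW^r .
\end{aligned}\tag{3.6}
$$

*Proof.* Only the values of $\phi$ near $\{|k|,|l|\le N+1\}$ enter the formula, so we may assume that $\phi$ has compact support. A Fourier expansion gives $\phi=\sum\lambda_i\varphi_i\otimes\psi_i$. Here $\sum|\lambda_i|<\infty$, and the test functions $\varphi_i,\psi_i$ are bounded in $C^2$ and have a common compact support. It therefore suffices to consider $\phi=\varphi\otimes\psi$.

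Let $X=\langle\chi_1,\varphi\rangle$ and $Y=\langle\bar\chi_2,\psi\rangle$. Since divergences integrate to zero, (3.4) gives

$$
\begin{aligned}
dX={}&\big[\langle\chi_1,\operatorname{div}(a\nabla\varphi+b\varphi)\rangle+\langle\nu_1,\Sigma Z_1\cdot\nabla\varphi-c_1\varphi\rangle\big]dt\\
&+\langle\hat q_1(dt),\partial_k\varphi\rangle-\langle\pi_1(dt),\varphi\rangle+\sum_{r\le m}\big[\langle\chi_1,\operatorname{div}(\Sigma^r\varphi)\rangle+\langle\nu_1,Z_1^r\varphi\rangle\big]dW^r,\\
dY={}&\big[\langle\bar\chi_2,\operatorname{div}(a\nabla\psi+b\psi)\rangle-\langle\nu_2,\Sigma Z_2\cdot\nabla\psi-c_2\psi\rangle\big]dt\\
&-\langle\hat q_2(dt),\partial_l\psi\rangle+\langle\pi_2(dt),\psi\rangle+\sum_{r\le m}\big[\langle\bar\chi_2,\operatorname{div}(\Sigma^r\psi)\rangle-\langle\nu_2,Z_2^r\psi\rangle\big]dW^r .
\end{aligned}
$$

Use $d(XY)=Y_-\,dX+X\,dY+d\langle X^c,Y^c\rangle$, with Stieltjes integrals for the finite variation parts. The covariation may be summed over all $r\le n$, because both martingale coefficients vanish for $r>m$.

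The terms involving $\hat q_1$, $\hat q_2$ and $Z_1\cdot Z_2$ are

$$\langle\hat q_1(dt)\otimes\bar\chi_2^-,\partial_k\phi\rangle-\langle\chi_1\otimes\hat q_2(dt),\partial_l\phi\rangle-\langle\nu_1\otimes\nu_2,Z_1\cdot Z_2\,\phi\rangle dt .$$

Since $\partial_k\chi_1=-\nu_1$ and $\partial_l\bar\chi_2^-=\nu_2^-$, their sum is $\langle\mathcal D(dt),\phi\rangle$ plus the second line of (3.6).

The drift terms linear in $Z_1$ or $Z_2$ are

$$\sum_r\langle Z_1^r\nu_1\otimes\bar\chi_2,\mathcal K_{\Sigma^r}\phi\rangle-\sum_r\big\langle\chi_1\otimes Z_2^r\nu_2,\ \Sigma_2^r\cdot\nabla_y\phi+\operatorname{div}_x(\Sigma_1^r\phi)\big\rangle .$$

They add up to $\sum_rR^r(\mathcal K_{\Sigma^r}\phi)+J(\phi)$. The remaining terms appear in (3.6) as they stand. ∎

## 4 Existence and uniqueness of the entropy solution

### 4.1 Entropy solutions and the comparison principle

**Definition 4.1.** A *solution* of (1.1) is a generalized solution with $\nu_{t,x}=\delta_{u(t,x)}$ for almost every $(\omega,t,x)$. We denote it by $(u,Z,\mu)$, with $Z$ evaluated at $k=u$. *Supersolutions* are defined in the same way.

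Take $\varphi=\psi(x)\eta'(k)$ on $[-N,N]$ in (3.4). For $\eta(k)=k$ we obtain the weak form of (1.1), in which $v^r=Z^r-\Sigma^r(u)\cdot\nabla u$ is the distribution defined through (3.3). For $\psi\ge0$ and convex $\eta$, dropping $q$ gives the entropy inequalities. By (3.2), every bounded $H^1$ solution of the super-parabolic equation without reflection is a solution with $q=\mu=0$.

The definition contains the Skorohod condition.

**Proposition 4.1.** *Let $(u,Z,\mu)$ be a solution. Let $u_*$ be the largest lower semicontinuous function on $Q$ such that $u_*\le u$ almost everywhere. Then, almost surely, $u_*\ge\xi$ and $\int_Q(u_*-\xi)\,d\mu=0$.*

*Proof.* The first assertion follows from the continuity of $\xi$. By Lemma 3.2(ii), $\mu$ does not charge $\{t=T\}$.

A point of $\{u_*>\xi\}$ with $0<t<T$ has a neighbourhood $I_0\times B$ on which $\xi<k_1<k_2<u$ almost everywhere, for some rationals $k_1,k_2$. Take $\varphi=\psi(x)\beta(k)$ with $\psi\ge0$ supported in $B$. Choose $\beta$ supported in $(-\infty,k_2)$, equal to $1$ on $[-N,k_1]$ and nonincreasing on $[-N,\infty)$.

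On $I_0$, the process $\langle\chi,\varphi\rangle$ is constant and $A(\varphi)=V(\varphi)=0$. The stochastic integral is therefore constant on $I_0$. Hence the nonnegative measure $-\partial_k\varphi\,d\hat q+\varphi\,d\pi$ vanishes there, and $\int_{I_0\times B}\psi\,d\mu=0$. Countably many such test functions suffice. ∎

**Theorem 4.2.** *In the setting of Section 3.3, let the first quadruple be a generalized solution. Assume one of the following.*

*(a) Almost surely there is $\varepsilon_0>0$ such that $\xi_1(t,x)\le\xi_2(t,y)$ for all $t$ and $|x-y|\le\varepsilon_0$.*

*(b) The coefficients are regular, and $\xi_1(t,x)\le\xi_2(t,y)+\Lambda|x-y|$ for a finite random variable $\Lambda$.*

*Put $\Delta_t=\iint\chi_1\bar\chi_2(t,x,k)\,dx\,dk$. Then, for every stopping time $\tau\le T$,*

$$\Delta_\tau\le\mathbb E\Big[\|(G_1-G_2)^+\|_{L^1}+\int_\tau^T\Big(L\Delta_t+\langle\nu_2,(f_1-f_2)^+\rangle\Big)dt\ \Big|\ \mathscr F_\tau\Big].\tag{4.1}$$

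*Proof.* All bounds below refer to $k,l\in I=[-N-2,N+2]$, where $N$ is common to the two quadruples.

**Step 1. Choice of kernels.** Let $\rho$ and $\psi$ be smooth probability densities, supported in the unit ball of $\mathbb R^d$ and in $[1,2]$ respectively. Set

$$\phi_\varepsilon=\rho_\varepsilon(x-y)\,\delta^{-1}\psi\Big(\frac{k-l}{\delta}\Big),\qquad\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon).$$

In case (a), choose $\delta=\delta(\varepsilon)>0$ with $\delta+\varpi(3\delta)\le\varepsilon^2$, where $\varpi$ is the modulus in $(\mathcal A2)$. In case (b), take $\delta=\Lambda_0\varepsilon$ for a fixed number $\Lambda_0>0$. In both cases, on $U_\varepsilon=\{|x-y|\le2\varepsilon,\ |k-l|\le3\delta\}$,

$$|\Sigma_1-\Sigma_2|+|(D_x\Sigma)_1-(D_x\Sigma)_2|+|b_1-b_2|\le C\varepsilon.\tag{4.2}$$

Call a family of kernels $\kappa_\varepsilon$ *admissible* if it is supported in $U_\varepsilon$ and is $O(\varepsilon^{-d}\delta^{-1})$, together with its image under any fixed product of the operators

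$$\varepsilon\partial_{x_i},\qquad\partial_{x_i}+\partial_{y_i},\qquad\partial_k+\partial_l .$$

The family $\phi_\varepsilon$ is admissible. So is

$$\mathcal K_S\phi_\varepsilon=(S_1-S_2)\cdot\nabla_x\phi_\varepsilon+(\operatorname{div}S)_2\,\phi_\varepsilon\tag{4.3}$$

for every smooth deterministic $S$, because $\delta\le C\varepsilon$.

Write $\mathcal X^r=\Sigma_1^r\cdot\nabla_x$ and $\mathcal Y^r=\Sigma_2^r\cdot\nabla_y$. Expanding the divergences gives

$$\mathcal G=\sum_r\Big[\tfrac12(\mathcal X^r+\mathcal Y^r)^2+\tfrac34(s_1^r+s_2^r)(\mathcal X^r+\mathcal Y^r)+\tfrac14(s_2^r-s_1^r)(\mathcal X^r-\mathcal Y^r)+s_1^rs_2^r\Big]+\mathcal T_b .$$

Moreover,

$$\mathcal X^r+\mathcal Y^r=(\Sigma^r_1-\Sigma^r_2)\cdot\nabla_x+\Sigma_2^r\cdot(\nabla_x+\nabla_y),$$

and $(\mathcal X^r+\mathcal Y^r)(\Sigma^r_1-\Sigma^r_2)=O(\varepsilon)$ by (4.2). Thus every admissible family satisfies

$$|\mathcal G\kappa_\varepsilon|+|\mathcal T_{\Sigma^r}\kappa_\varepsilon|+|\mathcal K_{\Sigma^r}\kappa_\varepsilon|\le C\varepsilon^{-d}\delta^{-1}1_{U_\varepsilon}.\tag{4.4}$$

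**Step 2. The terms without $Z$.** We claim that, boundedly and for every $t$,

$$
\begin{gathered}
P_t(\phi_\varepsilon)\to\Delta_t,\qquad P_t(\mathcal G\phi_\varepsilon)\to\langle\chi_1\bar\chi_2,\operatorname{div}b\rangle,\\
P_t(\mathcal K_S\phi_\varepsilon)\to0,\qquad P_t(\mathcal T_{\Sigma^r}\mathcal K_S\phi_\varepsilon)\to0,
\end{gathered}\tag{4.5}
$$

for smooth deterministic $S$. We argue by density, as in the commutator lemma of DiPerna and Lions [8]. By (4.4) and Schur's test, the four kernels define uniformly bounded bilinear forms on $L^2(\mathbb T^d\times I)$. It suffices to find their limits on smooth compactly supported functions $\alpha(x,k)$ and $\beta(y,l)$.

The first limit is clear. After integration by parts, the second and third are

$$\iint\big[\operatorname{div}(a\nabla(\alpha\beta))-b\cdot\nabla(\alpha\beta)\big]=\iint\alpha\beta\operatorname{div}b,\qquad-\iint\operatorname{div}(S\alpha\beta)=0 .$$

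The fourth form equals

$$-\big\langle(\Sigma^r\cdot\nabla\alpha)\otimes\beta+\alpha\otimes(\Sigma^r\cdot\nabla\beta),\ \mathcal K_S\phi_\varepsilon\big\rangle,$$

which tends to zero by the third limit. This proves (4.5).

Next let $\Psi(z)=\int_{-\infty}^z\psi$. Then

$$F(\phi_\varepsilon)=\Big\langle\nu_1\otimes\nu_2,\ \big(c_1(x,k)-c_2(y,l)\big)\,\Psi\Big(\frac{k-l}\delta\Big)\rho_\varepsilon(x-y)\Big\rangle .$$

Split the difference of the coefficients as

$$[c_1(x,k)-c_1(y,k)]+[c_1(y,k)-c_1(y,l)]+(f_1-f_2)(y,l).$$

The first part contributes $o(1)$, by continuity of translations in $L^1(\mathbb T^d;C(I))$. In the second part, replacing $\Psi((k-l)/\delta)$ by $1_{\{k>l\}}$ costs $O(\delta)$. What remains is

$$\iiint\partial_kc_1(y,z)\,\chi_1(x,z)\,\bar\chi_2(y,z)\,\rho_\varepsilon(x-y)\,dx\,dy\,dz\ \longrightarrow\ \langle\chi_1\bar\chi_2,\partial_kf_1+\operatorname{div}b\rangle .$$

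The quantities involved are uniformly bounded, and we conclude that

$$\limsup_{\varepsilon\to0}\big[F(\phi_\varepsilon)-P(\mathcal G\phi_\varepsilon)\big]\le L\Delta_t+\langle\nu_2,(f_1-f_2)^+\rangle.\tag{4.6}$$

**Step 3. The commutator containing $Z$.** Put $\zeta=\langle\nu_1,|Z_1|\rangle+\langle\nu_2,|Z_2|\rangle\in\mathbb L^2$. By (4.2), $|J(\phi_\varepsilon)|\le C\varepsilon\zeta$. We now prove that

$$\mathbb E\int_0^T\gamma_t\,R^r_t(\mathcal K_{\Sigma^r}\phi_\varepsilon)\,dt\to0\tag{4.7}$$

for each $r$ and each bounded predictable scalar process $\gamma$.

Apply (3.6) to an admissible family. By (4.4), every finite variation term other than the one containing $\mathcal D$ has total variation at most

$$C\big(1+|\hat q_1|+|\hat q_2|+|\pi_1|+|\pi_2|\big).$$

This random variable is square integrable by Lemma 3.2(i).

Choose a nonnegative admissible family $\tilde\phi_\varepsilon$ equal to $\varepsilon^{-d}\delta^{-1}$ on the support of $\phi_\varepsilon$. The processes $P(\tilde\phi_\varepsilon)$ are uniformly bounded, so Lemma 3.1(i) gives

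$$\sup_\varepsilon\mathbb E\Big[\Big(\int\tilde\phi_\varepsilon\,d\mathcal D\Big)^2\Big]<\infty .$$

Let $S$ be smooth and deterministic, and set $X^\varepsilon=P(\mathcal K_S\phi_\varepsilon)$. Since $|\mathcal K_S\phi_\varepsilon|\le C\tilde\phi_\varepsilon$, the finite variation part of $X^\varepsilon$ has variation bounded in $L^2(\Omega)$. By (4.5), $X_t^\varepsilon\to0$ boundedly. The martingale integrand of $X^\varepsilon$ is

$$H^r(\mathcal K_S\phi_\varepsilon)=R^r(\mathcal K_S\phi_\varepsilon)+P(\mathcal T_{\Sigma^r}\mathcal K_S\phi_\varepsilon).$$

Lemma 3.1(ii) and the last limit in (4.5) therefore give

$$\mathbb E\int_0^T\gamma_t\,R^r_t(\mathcal K_S\phi_\varepsilon)\,dt\to0\tag{4.8}$$

for $r\le m$. For $r>m$, the same conclusion follows from $H^r=0$.

By linearity, (4.8) holds for *simple* fields $S=\sum_i\gamma_i(\omega,t)S_i(x,k)$. Here the sum is finite, the $\gamma_i$ are bounded and predictable, and the $S_i$ are smooth.

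For a general field $S$, (4.3) gives

$$|R^r(\mathcal K_S\phi_\varepsilon)|\le C\zeta\Big(\|D_xS\|_\infty+\varepsilon^{-1}\sup_{x,\ |k-l|\le2\delta}|S(x,k)-S(x,l)|\Big),\tag{4.9}$$

with $C$ independent of $S$.

In case (b), $\Sigma^r$ is a limit of simple fields in $L^2(\Omega\times[0,T];C^1(\mathbb T^d\times I))$, and the bracket in (4.9) is controlled by the $C^1$ norm. In case (a), use the norm $\|S\|_\infty+\|D_xS\|_\infty$ instead. For the difference between $\Sigma^r$ and a fixed simple field, the last term in (4.9) is then $O(\varepsilon)$ by the choice of $\delta$. In both cases, (4.7) follows from (4.8) and the Cauchy–Schwarz inequality.

**Step 4. The reflection term.** Let $\Omega_\varepsilon$ be the event that $\xi_1(t,x)-\xi_2(t,y)>\delta$ for some $t$ and some $|x-y|\le\varepsilon$.

The measure $\pi_1$ is carried by $\{k=\xi_1(t,x)\}$, and $l\le k-\delta$ on the support of $\phi_\varepsilon$. Outside $\Omega_\varepsilon$, this implies $l\le\xi_2(t,y)$. By (3.5),

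$$0\le\int_{(0,T]}\langle\pi_1(dt)\otimes\bar\chi_2^-,\phi_\varepsilon\rangle\le|\mu_1|\,1_{\Omega_\varepsilon}.\tag{4.10}$$

In case (a), $\mathbb P(\Omega_\varepsilon)\to0$. In case (b), $\Omega_\varepsilon\subset\{\Lambda>\Lambda_0\}$.

Integrate (3.6) for $\phi_\varepsilon$ over $(\tau,T]$, multiply by $1_E$ with $E\in\mathscr F_\tau$, and take expectations. The second line of (3.6) vanishes. The terms containing $\mathcal D$ and $\pi_2$ are nonnegative and may be dropped. Let $\varepsilon\to0$, using (4.5), (4.6), (4.10), and (4.7) with $\gamma=1_E1_{(\tau,T]}$. In case (b), then let $\Lambda_0\to\infty$. Since $\Delta_T=\|(G_1-G_2)^+\|_{L^1}$, we obtain (4.1). ∎

### 4.2 Super-parabolic approximation

Put

$$M(t)=\big(1+\|G\|_\infty\vee\|\xi^+\|_\infty\big)e^{L(T-t)}-1 .$$

**Proposition 4.3.** *There is a generalized solution whose family $\nu$ is carried by $[-M(0),M(0)]$.*

*Proof.* Fix $N\ge M(0)\vee\|\xi\|_\infty$. Append $d$ zero columns to $\Sigma$. This does not change Definition 3.1, because $V^r=0$ forces the new components of $Z$ to vanish. For $\lambda\in(0,1)$, let $\Sigma_\lambda$ be obtained by replacing these columns by $\sqrt{2\lambda}\,I$.

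**Step 1. The approximating equation.** Fix $\lambda$. Compose the coefficients with a smooth, bounded, Lipschitz function of $k$ that is the identity on $[-N,N]$ and has absolute value at most $|k|$.

For $j\in\mathbb N$, let $h=T/j^2$. Consider (3.1) with terminal value $G$ and

$$\bar\Sigma=\Sigma_\lambda(t,x,\bar u),\qquad\bar u(t)=\mathbb E[u((t+h)\wedge T)\mid\mathscr F_t],\qquad\bar g=g,\qquad\bar f=f+j(\xi-u)^+ .$$

We take a predictable version of $\bar u$. On $[T-h,T]$, it is determined by $G$. On each earlier interval of length $h$, it is determined by the solution on the next interval. Hence the equation can be solved in $j^2$ steps. We denote the solution by $(u,v)$ and suppress the index $j$.

Let $w=u-M(t)$. On $\{w>0\}$, the penalty vanishes and $c(u)+M'\le Lw$. Applying (3.2) to smooth approximations of $(w^+)^2$ gives

$$\mathbb E\|w^+(t)\|_{L^2}^2+\mathbb E\int_t^T\!\!\int_{\{w>0\}}|Z|^2\le C\,\mathbb E\int_t^T\!\!\int w^+\big(|\nabla w|+w^+\big).$$

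Since $|Z|^2\ge2\lambda|\nabla w|^2$, Gronwall's inequality gives $w^+=0$. The same argument applies to $-u-M(t)$, for which the penalty has the favourable sign. Thus $|u|,|\bar u|\le M(0)$, and the truncation has no effect.

Now take $\Phi=(k-N)^2$ in (3.2). The penalty again has the favourable sign, so

$$\mathbb E\int_Q\big(|\nabla u|^2+|v|^2+|Z|^2\big)\le C_\lambda .\tag{4.11}$$

The drift of $u$ therefore has norm at most $C_\lambda j$ in $L^2(\Omega\times[0,T];H^{-1})$. For $t\le T-h$, the difference $\bar u(t)-u(t)$ is the conditional expectation of the integral of this drift over $[t,t+h]$. On $\Omega\times[0,T-h]$, its $L^2(H^{-1})$ norm is at most $C_\lambda jh$, and its $L^2(H^1)$ norm is at most $C_\lambda$. Interpolation yields

$$\mathbb E\int_Q|u-\bar u|^2\le C_\lambda/j .\tag{4.12}$$

**Step 2. The limit $j\to\infty$.** Write $p=j(\xi-u)^+$ and set

$$\nu=\delta_u,\qquad\mu=p\,dt\,dx,\qquad q=p\,1_{\{u<k<\xi\}}\,dt\,dx\,dk .$$

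We have

$$p\,\varphi(x,u)=p\,\varphi(x,\xi)-\int p\,1_{\{u<k<\xi\}}\,\partial_k\varphi\,dk.$$

By (3.2) and (3.3), $(\nu,Z,q,\mu)$ is an approximate solution for the coefficient $\Sigma_\lambda$. With $a_\lambda=a+\lambda I$, its errors are

$$
\begin{aligned}
e(\varphi)&=\int\nabla\varphi(x,u)\cdot\big[(\bar a-a_\lambda(u))\nabla u-(\bar\Sigma-\Sigma_\lambda(u))Z\big]dx,\\
\tilde e(\varphi)&=\int\varphi(x,u)\,(\Sigma_\lambda(u)-\bar\Sigma)^\top\nabla u\,dx .
\end{aligned}
$$

By (4.11), the errors are bounded in $\mathbb L^2$. By (4.12) and $(\mathcal A2)$, they tend to zero in $L^1(\Omega\times[0,T])$. Hence they tend to zero weakly in $\mathbb L^2$.

Lemma 3.2(i) gives $\mathbb E\int_Q(\xi-u)^+=\mathbb E|\mu|/j\to0$. Lemma 3.3 now provides a generalized solution for $\Sigma_\lambda$.

**Step 3. The limit $\lambda\to0$.** For these generalized solutions, the bound in Lemma 3.2(i) is independent of $\lambda$. They are therefore approximate solutions for $\Sigma$, with errors of order $\sqrt\lambda$ in $\mathbb L^2$. A second application of Lemma 3.3 completes the proof. ∎

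### 4.3 General case

**Theorem 4.4.** *Let $(\mathcal A1)$–$(\mathcal A3)$ hold.*

*(i) RBSPDE (1.1) has a solution $(u,Z,\mu)$ with $|u|\le M(0)$ and the following property. Let $u'$ be any supersolution with the same $\Sigma,g$ and with data $(f',G',\xi')$, where $\xi'\ge\xi$. Then, for almost every $t$,*

$$
\begin{aligned}
\|(u-u')^+(t)\|_{L^1}\le\mathbb E\Big[&e^{L(T-t)}\|(G-G')^+\|_{L^1}\\
&+\int_t^Te^{L(s-t)}\big\|(f-f')^+(s,\cdot,u'(s))\big\|_{L^1}ds\ \Big|\ \mathscr F_t\Big].
\end{aligned}\tag{4.13}
$$

*In particular, $u$ is the smallest supersolution of (1.1). We call it the minimal solution.*

*(ii) If $(\mathcal A4)$ holds, the solution is unique, even among generalized solutions. Moreover, $u\in C([0,T];L^p(\mathbb T^d))$ almost surely for every $p\in[1,\infty)$.*

*(iii) Let $(\mathcal A4)$ hold. Let $(\Sigma_j,g_j,f_j,G_j,\xi_j)$ satisfy $(\mathcal A1)$–$(\mathcal A3)$ with uniform bounds. Suppose that $(\Sigma_j,D_x\Sigma_j,b_j,D_xb_j,c_j)$ converges to $(\Sigma,D_x\Sigma,b,D_xb,c)$ uniformly on each set $\{|k|\le N\}$. Suppose also that $\xi_j\to\xi$ uniformly and $G_j\to G$ in $L^1$. Then the minimal solutions $u_j$ converge to $u$ in $L^p(\Omega\times Q)$ for every $p\in[1,\infty)$.*

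*Proof.* (i) For $\kappa\in(0,1)$, let $\chi^\kappa$ come from a generalized solution with obstacle $\xi-\kappa$, as given by Proposition 4.3. For $\kappa>\kappa'$, condition (a) of Theorem 4.2 holds by uniform continuity of the paths of $\xi$. Gronwall's inequality gives $\chi^\kappa(1-\chi^{\kappa'})=0$. Consequently,

$$\chi^\kappa\le\chi^{\kappa'},\qquad\chi^\kappa(1-\chi^\kappa)=\chi^\kappa(\chi^{\kappa'}-\chi^\kappa)\le\chi^{\kappa'}-\chi^\kappa .$$

The function $\kappa\mapsto\mathbb E\int_Q\int_{-M(0)}^{M(0)}\chi^\kappa$ is monotone, so it is continuous outside a countable set. At a point of continuity, let $\kappa'\uparrow\kappa$. We obtain $\chi^\kappa\in\{0,1\}$, that is, $\chi^\kappa=1_{\{u^\kappa>k\}}$.

Choose points of continuity $\kappa_j\downarrow0$. Then $u^{\kappa_j}$ increases almost everywhere to some $u$. By Lemma 3.3, $u$ is a solution with obstacle $\xi$.

Condition (a) also holds for the pair $(\xi-\kappa_j,\xi')$. For Dirac families, $\Delta_t$ is the $L^1$ norm of the positive part of the difference. Thus Theorem 4.2 and Gronwall's inequality give (4.13) for $u^{\kappa_j}$. Let $j\to\infty$.

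(ii) Under $(\mathcal A4)$, Theorem 4.2 applies to any two generalized solutions with the same data, in either order. It gives $\chi_1\bar\chi_2=\chi_2\bar\chi_1=0$, so $\chi_1=\chi_2$.

The martingale parts in (3.4), together with $V^r=0$ for $r>m$, then determine $Z$. Test functions independent of $k$ on $[-N,N]$ determine $\mu$. General test functions then determine $q$.

Comparing the solution with itself gives $\Delta_\tau=0$ almost surely for every stopping time $\tau$. The process $\Delta$ is optional, so by the optional section theorem it vanishes identically. Hence, almost surely, $\nu_t$ is a Dirac family for every $t$. By Lemma 3.2(ii), $\chi$ is weak-$*$ continuous. Therefore $u$ and $u^2$ are weakly continuous in time. Since $u$ is bounded, it is continuous in every $L^p$ with $p<\infty$.

(iii) The $u_j$ are uniformly bounded. By Lemma 3.2(i), they are approximate solutions for the limiting coefficients, with errors tending to zero in $\mathbb L^2$. By Lemma 3.3 and (ii), $1_{\{u_j>k\}}\to1_{\{u>k\}}$ weak-$*$. Thus $u_j\to u$ and $u_j^2\to u^2$ weakly, which gives strong convergence. ∎

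**Remark 4.1.** Part (iii) includes the vanishing viscosity limit $a+\lambda I\to a$.

The equation without reflection is also covered. If $\xi$ is a sufficiently negative constant, then $\mu=0$ by Proposition 4.1. Conversely, a bounded solution with $\mu=0$ is a solution for every sufficiently negative constant obstacle. Hence the BSPDE without reflection has exactly one bounded entropy solution for every bounded $G$, under $(\mathcal A1)$ and $(\mathcal A2)$ alone.

## 5 Drivers depending on the martingale integrand

Let $\Sigma=0$, so that $Z=v$, and consider

$$-du=\big[\nabla\cdot g(t,x,u)+f(t,x,u)+\theta(t,x)\cdot v\big]dt+\mu(dt,x)-v\cdot dW,\tag{5.1}$$

with the terminal and obstacle conditions of (1.1). The field $\theta$ is predictable and bounded in $C^\beta(\mathbb T^d;\mathbb R^m)$, uniformly in $(\omega,t)$. Solutions are defined as before, with $c+\theta\cdot Z$ in place of $c$.

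When $g=0$, the new term can be removed for each $x$ by a change of measure. In the presence of a flux, the spatial regularity of $\theta$ matters.

**Theorem 5.1.** *(i) If $\beta\in(1/2,1]$ and $(\mathcal A1)$–$(\mathcal A4)$ hold, then (5.1) has exactly one solution.*

*(ii) Let $\beta\in(0,1/2)$, $d=m=1$, $g=k^2/2$, $f=0$ and $\xi=-2$. There are $T>0$, a field $\theta$ as above, and a terminal value with $|G|\le1$, for which (5.1) has two distinct solutions. Both are classical for $t<T$ and satisfy $q=\mu=0$.*

*Proof of (i).* The construction of Proposition 4.3 still applies. The new term is Lipschitz in $v$. It is absorbed by $|Z|^2$ in the energy estimates and in Lemma 3.2(i). It passes to the limit in Lemma 3.3 because it is linear in $Z$.

It remains to show that $\chi_1\bar\chi_2=0$ for any two generalized solutions with the same data. We do this with a random weight.

**Step 1. The weight.** Put $\theta^{(j)}=\rho_{2^{-j}}*\theta$, $\theta_0=\theta^{(0)}$ and $\theta_i=\theta^{(i)}-\theta^{(i-1)}$ for $i\ge1$. Then $\|D^s\theta_i\|_\infty\le C_s2^{i(s-\beta)}$ for every integer $s\ge0$. Define

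$$h_i(t,x)=\int_0^te^{-2^i(t-\tau)}\theta_i(\tau,x)\cdot dW_\tau,\qquad\Gamma_t=\sum_{i\ge0}\big(2^i\|h_i(t)\|_\infty+\|\nabla h_i(t)\|_\infty\big).$$

The Burkholder–Davis–Gundy inequality gives

$$\|D^sh_i(t,x)\|_{L^p(\Omega)}\le C_s\sqrt p\;2^{i(s-\beta-1/2)}.$$

For $p\ge2d$, Sobolev's inequality on cubes of side $2^{-i}$ gives

$$\|h\|_\infty\le C2^{id/p}\big(\|h\|_{L^p}+2^{-i}\|\nabla h\|_{L^p}\big),$$

with $C$ independent of $p$. Since $\beta>1/2$, for all large $p$ we obtain

$$\|\Gamma_t\|_{L^p(\Omega)}\le C\sqrt p\sum_i2^{i(1/2-\beta+d/p)}\le C\sqrt p .$$

Thus $\Gamma_t$ and $\int_0^T\Gamma_s\,ds$ have exponential moments of all orders, uniformly in $t$.

Let $C_0=1+L+\sup_{|k|\le N}|b|$ and define

$$w_t(x)=\exp\Big(\sum_{i\le j}h_i(t,x)+C_0\int_0^t(1+\Gamma_s)\,ds\Big).$$

Then $dw=\kappa w\,dt+w\,\theta^{(j)}\cdot dW$, where

$$\kappa=C_0(1+\Gamma)-\sum_{i\le j}2^ih_i+\tfrac12|\theta^{(j)}|^2\ \ge\ L+|b|\,|\nabla\log w|\qquad(|k|\le N).\tag{5.2}$$

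Moreover $w_t\ge e^{-\Gamma_t}$, and $\mathbb E\|w_t\|_\infty^2$ is bounded uniformly in $j$ and $t$.

**Step 2. The weighted comparison.** For fixed $j$, the weight $w$ is an Itô process in every Sobolev space, with moments of all orders. Expanding $w$ in a Fourier series, we may apply (3.6) and the product rule to $P(w\phi_\varepsilon)$, where $w=w_t(x)$.

The differential of $w$ and the new driver add the following terms to the drift:

$$P(\kappa w\phi_\varepsilon)+\sum_{r\le m}R^r\big(w\,(\theta^{(j)}-\theta)^r\phi_\varepsilon\big)+O\big(\varepsilon^\beta\|w\|_\infty\zeta\big).$$

The last term comes from replacing $\theta(y)$ by $\theta(x)$. The middle term is bounded by $C2^{-j\beta}\|w\|_\infty\zeta$. As in Step 2 of Theorem 4.2,

$$P(\mathcal T_b(w\phi_\varepsilon))-F(w\phi_\varepsilon)+P(\kappa w\phi_\varepsilon)\ \longrightarrow\ \big\langle\chi_1\bar\chi_2,\ b\cdot\nabla w-w\,\partial_kf+\kappa w\big\rangle .$$

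This limit is nonnegative by (5.2). The measure terms are handled as in Step 4 of that proof. Hence

$$\mathbb E\big[e^{-\Gamma_t}\Delta_t\big]\le\mathbb E\langle\chi_1\bar\chi_2(t),w_t\rangle\le C2^{-j\beta}.$$

Letting $j\to\infty$ proves (i). ∎

*Proof of (ii).* Choose an integer $p\ge2$ with

$$p+(2p-1)\beta<2p-2.\tag{5.3}$$

This is possible because $\beta<1/2$. Let $\vartheta$ be an odd, $1$-periodic $C^\beta$ function with $|\vartheta|\le1$ and $\vartheta(y)=|y|^\beta$ on $[-\frac14,0]$. We first construct two periodic solutions of

$$\mathcal NU:=U_s-\tfrac12s^{2p}U_{yy}-\big(U+s^p\vartheta(y)\big)U_y=0,\tag{5.4}$$

with initial value $U_0(y)=\operatorname{sign}y$ on $(-\frac12,\frac12)$.

**Step 1. A subsolution.** On $[-\frac12,\frac12]$, put

$$\eta=\frac{y+s^{2p-1}}{s^{2p}},\qquad\Xi=128\big((y-\tfrac14+2s)^+\big)^3,\qquad\underline U=\tanh\eta-s^{2p-2}-\Xi .$$

Direct differentiation gives

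$$
\begin{aligned}
\mathcal N\underline U={}&\frac{2p\,s^{2p-2}(1-s\eta)+\Xi-s^p\vartheta}{s^{2p}\cosh^2\eta}-(2p-2)s^{2p-3}\\
&+\tfrac12s^{2p}\,\Xi_{yy}-(2-\underline U-s^p\vartheta)\,\Xi_y .
\end{aligned}
$$

Let $s$ be small. The last term is nonpositive, and the one before it is $O(s^{2p})$.

If $|s\eta|\le\frac12$, then $-\frac32s^{2p-1}\le y\le-\frac12s^{2p-1}$ and $\Xi=0$. The numerator of the fraction is then at most

$$3p\,s^{2p-2}-2^{-\beta}s^{p+(2p-1)\beta},$$

which is negative by (5.3). If $|s\eta|>\frac12$, the fraction is at most $Cs^{-2p}e^{-1/(2s)}$.

Hence $\mathcal N\underline U\le0$ for $0<s\le T$, provided $T$ is small. After decreasing $T$, we also have

$$\underline U(s,\pm\tfrac12)<-1,\qquad\underline U(s,0)>0,\qquad\limsup_{s\to0}\underline U(s,y)\le U_0(y)\quad(0<|y|<\tfrac12).$$

**Step 2. Two solutions of (5.4).** Let $s_j\downarrow0$. Choose periodic Lipschitz functions with values in $[-1,1]$ that lie above $\underline U(s_j,\cdot)$ and converge to $U_0$ in $L^1$. Use them as initial values at time $s_j$.

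On $[s_j,T]$, equation (5.4) is uniformly parabolic with Hölder coefficients. Classical parabolic theory [15] gives a solution $U_j$, and the maximum principle gives $|U_j|\le1$ and $U_j\ge\underline U$. By interior Schauder estimates, a subsequence converges on $(0,T]\times\mathbb T$ to a classical solution $U\ge\underline U$.

Multiplying (5.4) by $U_j$ and integrating gives

$$\frac d{ds}\|U_j\|_{L^2}^2+\tfrac12s^{2p}\|\partial_yU_j\|_{L^2}^2\le2 .$$

Therefore $s^pU_y\in L^2((0,T)\times\mathbb T)$, and $\partial_sU_j$ is bounded in $L^2(s_j,T;H^{-1})$. It follows that $U(s)\to U_0$ weakly as $s\to0$. The convergence is strong in $L^2$, because $|U|\le1=|U_0|$.

Since $\vartheta$ is odd, $\tilde U(s,y)=-U(s,-y)$ is another solution with the same initial value and the same bounds. The two solutions differ, since $U(s,0)>0>\tilde U(s,0)$.

**Step 3. Return to (5.1).** Put $B_t=\int_0^t(T-\tau)^p\,dW_\tau$ and define

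$$\theta(t,x)=\vartheta(x+B_t),\qquad G(x)=U_0(x+B_T),$$

$$u(t,x)=U(T-t,x+B_t),\qquad v(t,x)=(T-t)^p\,U_y(T-t,x+B_t).$$

By Itô's formula and (5.4),

$$-du=(u\,\partial_xu+\theta v)\,dt-v\,dW$$

for every $x$ and every $t<T$. By Step 2, $v\in L^2(\Omega\times Q)$ and $u(t)\to G$ in $L^2$ as $t\uparrow T$. Apply Itô's formula to $\Phi(x,u(t,x))$, integrate in $x$, and let the upper time limit tend to $T$. This gives (3.4) with $q=\mu=0$.

The same construction applied to $\tilde U$ gives a second solution with the same data. ∎

**Remark 5.1.** We have not settled the borderline case $\beta=1/2$. Uniqueness for drivers that are smooth in $x$ and nonlinear in $v$ is also left open.

## References

[1] M. T. Barlow and P. Protter, *On convergence of semimartingales*, Séminaire de Probabilités XXIV, Lecture Notes in Math. 1426, Springer, 1990, 188–193.

[2] R. Carmona and F. Delarue, *Singular FBSDEs and scalar conservation laws driven by diffusion processes*, Probab. Theory Related Fields 157 (2013).

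[3] G.-Q. Chen and K. H. Karlsen, *Quasilinear anisotropic degenerate parabolic equations with time-space dependent diffusion coefficients*, Commun. Pure Appl. Anal. 4 (2005), 241–266.

[4] G.-Q. Chen and B. Perthame, *Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003), 645–668.

[5] A. Debussche, M. Hofmanová and J. Vovelle, *Degenerate parabolic stochastic partial differential equations: quasilinear case*, Ann. Probab. 44 (2016).

[6] A. Debussche and J. Vovelle, *Scalar conservation laws with stochastic forcing*, J. Funct. Anal. 259 (2010), 1014–1042.

[7] R. J. DiPerna, *Measure-valued solutions to conservation laws*, Arch. Rational Mech. Anal. 88 (1985).

[8] R. J. DiPerna and P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[9] K. Du and R. Liu, *Well-posedness of the obstacle problem for stochastic nonlinear diffusion equations: an entropy formulation*, arXiv:2404.02547.

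[10] K. Du and Q. Meng, *A revisit to $W^n_2$-theory of super-parabolic backward stochastic partial differential equations in $\mathbb R^d$*, Stochastic Process. Appl. 120 (2010).

[11] K. Du, S. Tang and Q. Zhang, *$W^{m,p}$-solution ($p\ge2$) of linear degenerate backward stochastic partial differential equations in the whole space*, J. Differential Equations 254 (2013).

[12] K. Du and Q. Zhang, *Semi-linear degenerate backward stochastic partial differential equations and associated forward-backward stochastic differential equations*, Stochastic Process. Appl. 123 (2013).

[13] Y. Hu, J. Ma and J. Yong, *On semi-linear degenerate backward stochastic partial differential equations*, Probab. Theory Related Fields 123 (2002).

[14] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970).

[15] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

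[16] L. Lévi, *Obstacle problems for scalar conservation laws*, M2AN Math. Model. Numer. Anal. 35 (2001).

[17] P.-L. Lions, B. Perthame and E. Tadmor, *A kinetic formulation of multidimensional scalar conservation laws and related equations*, J. Amer. Math. Soc. 7 (1994).

[18] R. Liu and S. Tang, *The obstacle problem for stochastic porous media equations*, Stochastic Process. Appl. 167 (2024), 104238.

[19] R. Liu and R. Zhang, *Well-posedness of the obstacle problem for generalized Dean–Kawasaki equation*, arXiv:2605.15501; *Well-posedness and large deviations for the obstacle problem of first-order stochastic conservation laws*, arXiv:2607.28238.

[20] J. Ma, Z. Wu, D. Zhang and J. Zhang, *On well-posedness of forward-backward SDEs: a unified approach*, Ann. Appl. Probab. 25 (2015).

[21] J. Ma, H. Yin and J. Zhang, *On non-Markovian forward-backward SDEs and backward stochastic PDEs*, Stochastic Process. Appl. 122 (2012).

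[22] J. Ma and J. Yong, *On linear, degenerate backward stochastic partial differential equations*, Probab. Theory Related Fields 113 (1999).

[23] É. Pardoux and S. Peng, *Adapted solution of a backward stochastic differential equation*, Systems Control Lett. 14 (1990), 55–61.

[24] S. Peng and Z. Yang, *Anticipated backward stochastic differential equations*, Ann. Probab. 37 (2009).

[25] B. Perthame, *Kinetic Formulation of Conservation Laws*, Oxford University Press, 2002.

[26] J. Qiu and W. Wei, *On the quasi-linear reflected backward stochastic partial differential equations*, J. Funct. Anal. 267 (2014).

[27] J. Xiong, W. Xu, Z. Q. Xu and Y. Yang, *Backward stochastic partial differential equations with unbounded random coefficients*, arXiv:2610.09278.

[28] Z. Yang and S. Tang, *Dynkin game of stochastic differential equations with random coefficients and associated backward stochastic partial differential variational inequality*, SIAM J. Control Optim. 51 (2013).
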